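\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}

\begin{document}

\begin{center}
{\Large\bf Classification of Supersymmetric Strings\\[2mm]
in Linear Dilaton Throats}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We classify the space-time supersymmetric string backgrounds made of a linear
dilaton and an arbitrary unitary $N=1$ matter system. They fall into thirteen
classes. When there is a time direction, a chiral sector has 1, 2, 4 or 8
supercharges, and eight occur only for three families of group manifolds. In
Euclidean signature the maximum is twelve, and it is reached by a new solution
related to the Suzuki group. For backgrounds with a time direction we also
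determine all matter central charges below $\hat c_M=11/3$.
\end{abstract}

Throats with a linear dilaton are among the few curved backgrounds in which
superstrings can be treated to all orders in $\alpha'$. One can study them in
two directions. The first starts from a solvable conformal system and looks for
space-time supercharges in it. The second starts from a supercharge and asks
what it forces on the conformal system. Only the second can show that a list of
solutions is complete. It has to be carried out on the world-sheet, because at
string-scale curvature there need not be a geometry on which to solve Killing
spinor equations.

Much is known in the first direction. Kounnas [1] assembled solutions from $N=4$
blocks such as the semi-wormhole $W^{(4)}_k=U(1)_Q\times SU(2)_k$ of [2]. He
obtained super-Liouville theories coupled to unitary matter with
$5\le\hat c_M\le9$. Giveon, Kutasov and Pelc [4], extending [3], gave a
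sufficient condition for supersymmetry: the compact matter should contain a
$U(1)$ with an $N=2$ quotient. Solutions of $G_2$ and $Spin(7)$ type were built
in [5],[6]. Eguchi, Sugawara and Yamaguchi [7] stated a criterion for each
holonomy and classified the cosets of simple groups of the appropriate
dimension. The group manifold solutions of supergravity are listed in [8].

In the second direction, the known results mostly concern a constant dilaton.
Minkowski vacua are treated in [9],[10]. The closest work is that of Giveon and
Pakman [11] on $AdS_3$ vacua. They assume a boundary superconformal algebra with
$N=2$, 3 or 4 and derive necessary conditions on the internal theory. For
minimal supersymmetry, an ${\cal SW}(\frac32,\frac32,2)$ algebra was argued for
in [12].

In this note I solve the problem for a linear dilaton without assuming a target
space, a coset structure, a flat direction or a particular superalgebra. The
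central charge is divided as
\begin{equation}
10=\{\hat c_L=1+2Q^2\}+\{\hat c_M=9-2Q^2\},\qquad Q>0 .
\end{equation}
The first system is the non-compact Liouville superfield $(\phi,\psi)$, with
supercurrent $i\psi\partial\phi+iQ\partial\psi$. The second is a unitary $N=1$
theory $M$, with supercurrent $G$ and central charge $c=\frac32\hat c_M$. Flat
directions $F^{(d)}$ are counted in $M$ and taken Euclidean. A static Lorentzian
background is obtained by Wick rotating one of them. I consider one chiral
sector, so the results hold for both type II and heterotic strings.

The only further assumption is a consistent chiral GSO projection, which I use
in the form of the bosonic string map [13]. The states of $\psi\otimes M$ fall
into two Neveu--Schwarz (NS) and two Ramond classes. We replace the superghosts
by six free fermions $\lambda^i$ and pair these four classes with the four
representations of $so(6)_1$. Consistency means that the result is a local
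bosonic theory. Its holomorphic fields form a unitary vertex operator algebra
$\cB$, with a unique vacuum and finitely many states of each weight.

As in [9],[10], a supercharge is a BRST-invariant operator
$\oint e^{-\varphi/2}\Sigma$ with $\Sigma$ holomorphic. Let $n$ be the number of
independent supercharges. A holomorphic field carries no $\phi$ momentum, and
holomorphic Ramond fields have weights $\frac58,\frac{13}8,\dots$. So $\Sigma$
lies in the space $V$ of holomorphic fields of $\psi\otimes M$ that have weight
$\frac58$ and belong to the Ramond class kept by the projection. The
corresponding space in the other Ramond class is $\bar V=\psi_0V$.

The classes are labelled by the free fields of $M$. Let $\chi^a$,
$a=1,\dots,f$, be an orthonormal basis of its holomorphic NS fields of weight
$\frac12$. I use the following standard facts [14]. The $\chi^a$ are free
fermions and factor out. With their superpartners they generate the super-affine
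algebra of a compact Lie algebra $g$ of dimension $f$. If $j^a$ is the part of
the superpartner of $\chi^a$ that commutes with the fermions, and $C_{abc}$ are
the structure constants, then
\begin{equation}
G=\chi^aj^a-\frac i6C_{abc}\chi^a\chi^b\chi^c+G',\qquad
c=\frac{3f}2-\sum_s\frac{h_s\dim g_s}{k_s+h_s}+c' .
\label{split}
\end{equation}
The sum runs over the simple factors $g_s$, with dual Coxeter numbers $h_s$ and
integer levels $k_s\ge0$. The field $G'$ is an $N=1$ supercurrent, of central
charge $c'$, for the algebra $M'$ of holomorphic NS fields of $M$ that decouple
from all $\chi^a$ and $j^a$. By construction $M'$ has no field of weight
$\frac12$. Finally, the zero modes $j^a_0$ define a representation $\rho$ of $g$
on $V$. The main result is the following.

\medskip
{\it Every background with $n>0$ belongs to exactly one of the thirteen classes
below. Each class is non-empty, and the value $n=12$ occurs.}
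\begin{equation}
\renewcommand{\arraystretch}{1.3}
{\small
\begin{array}{llclcllc}
&&n&g&\rho(g)&M'&Q^2&d\\ \hline
{\rm A})&i)&8&su(2)\oplus u(1)^6&0&\text{trivial}&\frac2{k+2}&6\\
&ii)&8&su(2)^2\oplus u(1)^3&0&\text{trivial}&\frac2{k_1+2}+\frac2{k_2+2}&3\\
&iii)&8&su(3)\oplus u(1)&0&\text{trivial}&\frac8{k+3}&1\\
&iv)&8&su(2)^3&0&\text{trivial}&\sum_s\frac2{k_s+2}&0\\
{\rm B})&i)&4&su(2)\oplus u(1)^2&0&N=4,\ c'=6&\frac2{k+2}&2\\
&ii)&4&su(2)\oplus u(1)^2&su(2)&c'=6-\frac{18}{k+2}&\frac8{k+2},\ k\ge1&2\\
&iii)&4&su(2)\oplus u(1)^2&u(1)&N=2&2+\frac2{k+2}-\frac{c'}3&1\\
&iv)&4&u(1)^5&u(1)&N=2&2-\frac{c'}3&4\\
{\rm C})&i)&2&u(1)^3&u(1)&N=2&3-\frac{c'}3&2\\
&ii)&2&u(1)^3&0&\supset K_1&3-\frac{c'}3&3\\
&iii)&2&su(2)&0&\supset K_1&3+\frac2{k+2}-\frac{c'}3&0\\
{\rm D})&&1&u(1)^2&0&\supset K_{7/10}&\frac72-\frac{c'}3&2\\
{\rm E})&&\le12&u(1)&u(1)&N=2,\ \supset su(n)_1&4-\frac{c'}3&0
\end{array}}
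\label{list}
\end{equation}
Here $K_1$ is the $N=2$ algebra with central charge 1, and $K_{7/10}$ is the
$N=1$ algebra of the tricritical Ising model. The last column is the largest
possible number of non-compact flat directions.

Several consequences can be read off at once. A background with a time direction
has $d\ge1$. It then has $n=f-1\in\{1,2,4,8\}$, so its supercharges are counted
by its free fermions. If it has more than four, it is a single wormhole A)i), a
double wormhole A)ii), or the $SU(3)$ throat A)iii). Thus the list of [1] lacks
exactly one static family with eight supercharges. The solution of [1] with a
$T^4/Z_2$ factor lies in B)i).

With four flat directions only A)i) and B)iv) remain, so the sufficient
condition of [4] is also necessary there. With five or six only A)i) remains.
Consider in particular a type II background with six flat directions and
supersymmetry in both sectors. As we shall see, its bosonic image is the product
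of $(E_8)_1$, free bosons and a modular invariant of $su(2)_k$. By [15], the ADE
five-brane throats are therefore the only such backgrounds.

\medskip
The derivation of (\ref{list}) has five steps. The first reduces BRST invariance
to a trace. Positive modes annihilate $V$, so the only condition on $\Sigma$ is
$(G_0-\frac{iQ}2\psi_0)\Sigma=0$. The fermion $\psi$ contributes $\frac1{16}$ to
the weight of $\Sigma$. On $V$ we thus have
\begin{equation}
\psi_0^2=\frac12,\qquad G_0^2=\frac9{16}-\frac c{24}=\frac{Q^2}8 .
\label{square}
\end{equation}
It follows that $\Gamma=-\frac{4i}Q\psi_0G_0$ satisfies $\Gamma^2=1$ on $V$, and
that the BRST condition is $\Gamma\Sigma=\Sigma$. With $m=\dim V$,
\begin{equation}
n=\tfrac12\left(m+{\rm tr}_V\Gamma\right).
\label{count}
\end{equation}
From now on $m>0$.

The second step identifies the current algebra generated by $V$. Exceptional
algebras are known to play this role in Minkowski vacua [13]. The argument below
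uses all of $V$, whether BRST invariant or not.

By unitarity the currents of $\cB$ form a compact reductive Lie algebra $\cB_1$,
whose simple ideals have positive integer levels. Its NS part is the direct sum
of the $so(7+f)$ built from $\lambda^i,\psi,\chi^a$ and of currents that commute
with these fermions. Its Ramond part is
$(V\otimes{\bf4})\oplus(\bar V\otimes\bar{\bf4})$. This is $m$ copies of the
spinor $\bf8$ of the $so(7)$ built from $\lambda^i$ and $\psi$.

The level of this $so(7)$ is one. It is also the sum, over the simple ideals of
$\cB_1$, of the level times the embedding index. Hence $so(7)$ lies in a single
simple ideal $\cE$, which has level one, and the embedding has index one. Being
an ideal, $\cE$ contains $so(7+f)$ and all the Ramond currents.

Suppose that $\cE$ is classical. Normalize Dynkin indices so that the adjoint
has index $h$. Non-trivial representations of $so(7)$ then have index at least
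1, with equality only for $\bf7$ and $\bf8$. The defining representations of
$su(N)$ and $sp(N)$ have index $\frac12$, so these algebras are excluded. The
vector of $so(N)$ has index 1, so it restricts to $\bf7$ or $\bf8$ plus
singlets. The first choice gives no spinor in the adjoint. The second gives
${\bf21}+{\bf7}+(N-8)\,{\bf8}$ plus singlets, so $f=1$ and $N=8+m$.

Suppose that $\cE$ is exceptional. Changing the sign of the Ramond currents is a
non-trivial involution of $\cE$, and its fixed algebra has $so(7+f)$ as an
ideal. Cartan's list of symmetric pairs contains four such cases. Writing the NS
part of $\cE$ as $so(7+f)\oplus\cR$, we have altogether
\begin{equation}
\renewcommand{\arraystretch}{1.2}
\begin{array}{ccccll}
\cE&f&m&\cR&\text{Ramond currents}&V\\ \hline
E_8&9&16&0&{\bf128}&{\bf16}\\
E_7&5&8&su(2)&({\bf32},{\bf2})&({\bf4},{\bf2})\\
E_6&3&4&u(1)&{\bf16}_{3/2}+\overline{\bf16}_{-3/2}&{\bf2}_{3/2}+{\bf2}'_{-3/2}\\
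F_4&2&2&0&{\bf16}&{\bf2}\\
so(8+m)&1&m&so(m)&({\bf8}_s,{\bf m})&(\frac12,{\bf m})
\end{array}
\label{magic}
\end{equation}
The last column gives $V$ as a representation of $so(f+1)\oplus\cR$, where
$so(f+1)$ is built from $\psi$ and the $\chi^a$. For $E_6$, $\bf2$ and
${\bf2}'$ are the two spinors of $so(4)$, and the $u(1)$ current has squared
norm 3.

The current $j^a$ commutes with $so(7+f)$, so its projection on $\cE$ lies in
$\cR$. The rest of $j^a$ commutes with the whole affine algebra of $\cE$. Since
$\cR$ acts faithfully on $V$, we may identify $\rho$ with this projection. It is
a homomorphism $\rho:g\to\cR$.

The third step shows that ${\rm tr}_V\Gamma=0$. By (\ref{split}), on $V$
\begin{equation}
\psi_0G_0=\psi_0\chi_0^a\,\rho(j^a)_0
-\frac i6C_{abc}\,\psi_0\chi^a_0\chi^b_0\chi^c_0+\psi_0G'_0 .
\end{equation}
The first term is a generator of $so(f+1)$ times a generator of $\cR$. On each
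summand of $V$ the former is traceless if $f\ge2$, and the latter is traceless
if $f=1$. The second term is absent for $f\le2$. For $f=3$ it is a multiple of
the $so(4)$ chirality, and both chiralities occur once in $V$. For $f=5,9$ it is
a sum of products of four distinct gamma matrices, which are traceless on a
chiral spinor of $so(6)$ or $so(10)$. The third term anticommutes with the
invertible operator $\psi_0\chi_0^1$, so it is traceless too. Hence
\begin{equation}
n=m/2 .
\label{half}
\end{equation}
In particular, a background is supersymmetric as soon as $V\ne0$.

We shall also need that
\begin{equation}
G'_0=0\ \text{ on }V\qquad\text{for }\cE=E_7\text{ and }\cE=so(8+2n).
\label{ground}
\end{equation}
Indeed $G'_0$ maps $V$ to $\bar V$ and commutes with $so(f+1)$. In these two
cases $V$ and $\bar V$ consist of spinors of opposite chirality, so Schur's
lemma applies.

The fourth step locates $G'$ among the representations of $\cE$. Let $K$ be the
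coset $\cE_1/so(7+f)_1$, with stress tensor $T_K$ and central charge $c_K$. The
state $\lambda^iG'$ of $\cB$ has weight two, and it is a primary of $so(7+f)_1$
in the vector representation. We decompose it into level-one modules of $\cE$.

The basic module contains the vector module of $so(7+f)_1$ only for $E_6$ and
$F_4$. There it first appears at weight two, multiplied by a supercurrent $\Phi$
of $K$. For $E_6$ these supercurrents are the combinations of the fields of
charge $\pm3$ that generate $K_1$. For $F_4$ there is one, and it generates
$K_{7/10}$.

A non-basic module cannot start at weight one in $\cB$, since the only
non-trivial $\cE$-multiplet in $\cB_1$ is $\cE$ itself. The rest of
$\lambda^iG'$ therefore lies in the ground multiplets of non-basic modules. We
conclude that
\begin{equation}
G'=a\Phi+P ,
\label{aP}
\end{equation}
where $a$ is real, $\Phi$ is a Hermitian $N=1$ supercurrent for $T_K$, and the
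first term is present only for $E_6$ and $F_4$. The field $P$ vanishes for
$E_8$. Otherwise it is a primary of $T_K$ of weight $\eta$, determined by the
ground multiplets that contain the vector:
\begin{equation}
\renewcommand{\arraystretch}{1.2}
\begin{array}{cllc}
\cE&\text{ground multiplet}&P\text{ under }\cR&\eta\\ \hline
E_7&{\bf56}&\text{doublets}&1/4\\
E_6&{\bf27},\ \overline{\bf27}&\text{charges }\pm1&1/6\\
F_4&{\bf26}&&1/10\\
so(8+2n)&\text{spinors}&\text{spinors}&n/8
\end{array}
\label{eta}
\end{equation}

The fifth step goes through the pairs $(g,\rho)$. It uses the following
criterion from [9], see also section 3.2 of [10]. {\it If $J$ is a Hermitian
current of $M'$ with $J_0^2G'=G'$, then $J$ and the two charged parts of $G'$
generate an $N=2$ algebra, and $c'=3\|J\|^2$.} The criterion requires $J$ to be
a superprimary. This holds because $M'$ has no field of weight $\frac12$.

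In several cases $\rho$ vanishes on the simple factors of $g$, and $G'$ has
charges $\pm1$ under a current $J\in\cR$ that commutes with $\rho(g)$. We then
subtract from $J$ its orthogonal projection on the Abelian currents $j^a$. The
result lies in $M'$ and acts on $G'$ as $J$ does, so $M'$ has $N=2$ symmetry.
The trivial theory is counted as $N=2$ with $c'=0$.

For $\cE=E_8$, eq.~(\ref{aP}) gives $G'=0$, so $M'$ is trivial. The compact Lie
algebras of dimension nine are the four in A) and $u(1)^9$. The last has $Q=0$.

For $\cE=E_7$, the algebra $g$ is $su(2)\oplus u(1)^2$ or $u(1)^5$. Let $I^b$ be
the currents of $\cR=su(2)_1$. If $\rho=0$, they lie in $M'$. The criterion with
$J=2I^3$ gives $c'=6$, and $I^\pm$ extend the $N=2$ algebra to $N=4$ [9]. This
is B)i), since $u(1)^5$ would have $Q=0$. If $\rho(g)=u(1)$, we take $I^3$ along
$\rho(g)$ and obtain $N=2$. These are B)iii) and B)iv). If $\rho$ is onto, $V$
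consists of doublets of $su(2)_k$ that are neutral under $u(1)^2$. Then
(\ref{ground}) gives
\begin{equation}
\frac{c'}{24}=\frac9{16}-\frac5{16}-\frac3{4(k+2)} ,
\end{equation}
which is B)ii).

For $\cE=E_6$, the algebra $g$ is $u(1)^3$ or $su(2)$. If $\rho\ne0$, then $g$
is Abelian. The two charged parts of $\Phi$ are then charged under some $j^a$,
while $G'$ is neutral. So $a=0$, and $M'$ has $N=2$ symmetry. This is C)i). If
$\rho=0$, the $j^a$ commute with $\cE$, so $K_1\subset M'$. These are C)ii) and
C)iii).

For $\cE=F_4$ we have $g=u(1)^2$ and $\rho=0$. Hence $K_{7/10}\subset M'$, which
is D).

For $\cE=so(8+2n)$ there is a single current $j$, of unit norm. By
(\ref{ground}), $G_0=\chi_0j_0$ on $V$, and (\ref{square}) gives $j_0^2=Q^2/4$
there. In a suitable orthonormal Cartan basis of $so(2n)_1$, therefore,
\begin{equation}
\rho(j)=\frac Q2\,(J_1+\dots+J_n).
\end{equation}
The subalgebra $su(n)_1$ that commutes with this current lies in $M'$. By
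(\ref{eta}), $G'$ has charges $\pm1$ under $2J_1$, so $M'$ has $N=2$ symmetry.
If $G'=0$, then $M'$ is trivial and $n=1$. Otherwise the weight $\eta=n/8$
cannot exceed the total weight $\frac32$ of $G'$, so $n\le12$. This is E).

In every case $Q^2$ follows from (\ref{split}) and $c=\frac{27}2-3Q^2$. A
non-compact flat direction contributes to $g$ a $u(1)$ under which no
holomorphic field is charged. The number of such directions is thus at most the
dimension of the kernel of $\rho$ on the centre of $g$, which is the last column
of (\ref{list}). This completes the derivation, except for the examples, which
are given below.

\medskip
I now turn to the interpretation as non-critical superstrings, for which [1]
found the range $5\le\hat c_M\le9$. The classification determines what lies
below it.

\medskip
{\it Consider a supersymmetric background with a time direction. If
$\hat c_M<\frac{11}3$, then
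\begin{equation}
Q^2=\frac83+\frac6{p(p+3)} .
\label{s1}
\end{equation}
If $n\ge2$ and $\hat c_M<5$, then
\begin{equation}
Q^2=2+\frac2p\qquad\text{or}\qquad Q^2=2+\frac8{p(p+4)} .
\label{s2}
\end{equation}
Here $p\ge2$ is an integer, and all these values occur.}

\medskip
In particular the smallest matter central charge is $\hat c_M=37/15$, and it is
$\hat c_M=3$ if $n\ge2$. The series accumulate at $\frac{11}3$ and at 5.

To prove this we inspect the classes with $d\ge1$, assuming $Q^2>2$. This
excludes A)i), A)ii), B)i) and B)iv). In A)iii) and B)ii) it leaves only
$Q^2=2+\frac23$. A unitary $N=2$ theory with $c'<3$ has $c'=3-6/l$ with an
integer $l\ge2$ [16]. So C)i) gives $Q^2=2+2/l$, and B)iii) gives
\begin{equation}
Q^2=2+2\left(\frac1{k+2}+\frac1l-\frac12\right).
\end{equation}
The bracket is positive only if $\{k+2,l\}$ is $\{2,p\}$, $\{3,3\}$, $\{3,4\}$
or $\{3,5\}$. It then equals $\frac1p$, $\frac16$, $\frac1{12}$ or $\frac1{30}$.
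The only value in (\ref{s2}) above $\frac83$ is 3, which is (\ref{s1}) with
$p=3$. It remains to treat C)ii) with $c'<3$ and D) with $c'<\frac52$.

For these I construct a second $N=1$ subalgebra, with central charge below
$\frac32$. This idea is due to Noyvert [17], who applied it to the
${\cal SW}(\frac32,\frac32,2)$ algebra. The series (\ref{s1}) corresponds to a
family of his minimal models. The calculation here uses only (\ref{aP}), and
does not assume that $M'$ contains that algebra.

Let $X$ be a Hermitian field of weight $\frac32$ in $M'$, and put
$t=\frac12X_{-1/2}X$. {\it If $t_0X=\frac32X$, then $X$ and $t$ generate an
$N=1$ algebra with central charge $\frac32\|X\|^2$.} To see this, note that
$X_{1/2}X=0$ by skew-symmetry. Also $t_uX=0$ for $u\ge1$, since there is no
field of weight $\frac12$. With $U=t_{-1}X-\partial X$, the commutators are
\begin{align}
\{X_r,X_s\}&=2t_{r+s}+\tfrac12\|X\|^2\left(r^2-\tfrac14\right)\delta_{r+s,0},
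\nonumber\\
[t_u,X_r]&=\left(\tfrac u2-r\right)X_{u+r}+U_{u+r}.
\end{align}
Now $t_{2r}=X_r^2$ commutes with $X_r$, so $U_{3r}=0$. Acting on the vacuum with
$r=-\frac32$ gives $\partial^2U=0$, hence $U=0$. The Virasoro relations for $t$
follow from the Jacobi identity.

We apply this to combinations of $\Phi$ and $G'$. Let $L^K_0$ be the zero mode
of $T_K$. From (\ref{aP}),
\begin{equation}
L_0^KG'=\eta\,G'+\left(\tfrac32-\eta\right)a\Phi ,\qquad
\|\Phi\|^2=\tfrac23c_K,\qquad\langle\Phi,G'\rangle=\tfrac23ac_K .
\end{equation}
Since $\eta<\frac12$, we have $\Phi_{1/2}P=0$, and so $\Phi_{1/2}G'=0$.
Skew-symmetry then gives $G'_{1/2}\Phi=0$ and
$\Phi_{-1/2}G'=G'_{-1/2}\Phi\equiv Z$. The Hermitian zero mode
$Z_0=\{\Phi_{1/2},G'_{-1/2}\}=\{\Phi_{-1/2},G'_{1/2}\}$ acts as
\begin{equation}
Z_0\Phi=\Phi_{1/2}\Phi_{-1/2}G'=2L_0^KG',\qquad
Z_0G'=G'_{1/2}G'_{-1/2}\Phi=3\Phi .
\end{equation}
The equality $\langle G',Z_0\Phi\rangle=\langle Z_0G',\Phi\rangle$ fixes $a^2$:
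\begin{equation}
2\eta\,c'=c_K\left[3-(3-2\eta)a^2\right].
\label{ca}
\end{equation}

For $X=x\Phi+G'$ with $x$ real we have $t=x^2T_K+xZ+T'$, where $T'$ is the
stress tensor of $M'$. Therefore
\begin{equation}
t_0X=\tfrac32\left[x^3+(3-2\eta)ax^2+3x\right]\Phi
+\tfrac32\left(1+2\eta x^2\right)G' .
\end{equation}
This equals $\frac32(1+2\eta x^2)X$ whenever
\begin{equation}
(1-2\eta)x^2+(3-2\eta)ax+2=0 .
\label{quad}
\end{equation}
For such an $x$, the field $X/\sqrt{1+2\eta x^2}$ generates an $N=1$ algebra
with central charge
\begin{equation}
c_X=\frac{c_K(x^2+2ax)+c'}{1+2\eta x^2}.
\label{cX}
\end{equation}

In D) we have $(c_K,\eta)=(\frac7{10},\frac1{10})$, and in C)ii) we have
$(c_K,\eta)=(1,\frac16)$. In the ranges considered, the column $c'$ below
defines a real number $p>0$. The column $a^2$ follows from (\ref{ca}), and the
last two columns give a real solution of (\ref{quad}):
\begin{equation}
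\renewcommand{\arraystretch}{2.1}
\begin{array}{ccccc}
&c'&a^2&x^2&ax\\ \hline
{\rm D})&\dfrac52-\dfrac{18}{p(p+3)}&\dfrac{10(2p+3)^2}{49p(p+3)}&
\dfrac{5p}{2(p+3)}&-\dfrac{5(2p+3)}{7(p+3)}\\
{\rm C})ii)&3-\dfrac{24}{p(p+4)}&\dfrac{3(p+2)^2}{4p(p+4)}&
\dfrac{3p}{p+4}&-\dfrac{3(p+2)}{2(p+4)}
\end{array}
\end{equation}
Substituting in (\ref{cX}) gives, in both cases,
\begin{equation}
c_X=\frac{3(p-2)(p+4)}{2p(p+2)}=\frac32-\frac{12}{p(p+2)} .
\end{equation}
By the theorem of Friedan, Qiu and Shenker [18], an $N=1$ algebra with this
central charge is unitary only for integer $p\ge2$. The value $p=2$ is the case
$X=0$. This gives (\ref{s1}) and the second series of (\ref{s2}).

\medskip
Here are explicit backgrounds for all the classes and all the series. Most come
from the coset construction of [6],[7]. Take a supersymmetric coset $\cG/\cH$ of
dimension nine, flat directions included. Its nine fermions, together with
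$\psi$ and the $\lambda^i$, build $(E_8)_1$. The algebra $\cB$ is the commutant
of the $\cH$ currents in $\cG_k\otimes(E_8)_1$, and the sum of the squared
moduli of the branching functions is modular invariant. The $\chi^a$ are the
$\cH$-invariant fermions, and $V$ is the $\cH$-invariant part of the spinor
$\bf16$. The representation $\rho$ is the action of $g$ through the remaining
fermions.

Class A) is realized by the group manifolds. Counting invariant vectors and
spinors gives the other classes:
\begin{equation}
\renewcommand{\arraystretch}{1.2}
\begin{array}{llcll}
{\rm B})i)&F^{(2)}\otimes SU(2)\otimes T^4/Z_2&\ &
{\rm C})i)&F^{(2)}\otimes SU(4)/SU(3)\\
{\rm B})ii)&F^{(2)}\otimes SU(3)/U(1)&&
{\rm C})ii)&F^{(3)}\otimes G_2/SU(3)\\
{\rm B})iii)&F^{(1)}\otimes SU(2)\otimes SU(3)/SU(2)&&
{\rm C})iii)&SU(2)\otimes G_2/SU(3)\\
{\rm B})iv)&F^{(4)}\otimes SU(3)/SU(2)&&
{\rm D})&F^{(2)}\otimes SO(7)/G_2\\
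&&&{\rm E})&SU(5)/SU(4)
\end{array}
\end{equation}
In B)i) the role of $\cH$ is played by $Z_2$. In B)ii) the $U(1)$ is the one
that commutes with $SU(2)$, as in [19],[7].

The series (\ref{s1}) and the two series (\ref{s2}) are realized, in this order,
by
\begin{equation}
F^{(2)}\otimes\frac{Sp(2)_0\times Sp(1)_{p-2}}{Sp(1)\times Sp(1)},\quad
F^{(2)}\otimes\frac{SU(2)_{p-2}\times SU(2)_0^2}{U(1)^2},\quad
F^{(3)}\otimes\frac{SU(2)_{p-2}\times SU(2)_0^2}{SU(2)} .
\end{equation}
The subscripts are bosonic levels. In the first coset the fermions transform as
$({\bf2},{\bf2})+({\bf1},{\bf3})$, so $\cH$ acts through $G_2$. In the second
the three charges add up to zero, and in the third the embedding is diagonal, so
$\cH$ acts through $SU(3)$. By (\ref{half}), $n\ge1$ in the first case and
$n\ge2$ in the other two. The three cosets have central charges
\begin{equation}
\frac52-\frac6p+\frac6{p+3},\qquad\frac92-\frac6p,\qquad
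3-\frac6p+\frac6{p+4},
\end{equation}
which give the required values of $Q^2$.

The solution with twelve supercharges is of a different kind. Its one input is a
result of Johnson-Freyd [20]: the extension of $su(12)_1$ by its
weight-$\frac32$ representation $\Lambda^6$ is a unitary $N=1$ theory with
central charge 11. The symmetry of its supercurrent $G'$ is the Suzuki group
$Suz{:}2$.

Take for $\cB$ the algebra of the even self-dual lattice of $Spin(32)/Z_2$.
Split $so(32)\supset so(8)\oplus so(24)$, and use triality to identify $so(8)$
with the algebra of the fermions $\lambda^i,\psi,\chi$. The conjugacy classes
are then paired as
\begin{equation}
\cB=(o,o)\oplus(v,s)\oplus(s,v)\oplus(c,c).
\end{equation}
The NS matter consists of $\chi$ and twelve chiral bosons $Y_l$ on the lattice
$D_{12}\cup(D_{12}+s)$, where $s=(\frac12,\dots,\frac12)$. The lattice vectors
orthogonal to $s$ are the root lattice of $su(12)$ and the class of $\Lambda^6$.
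They give exactly the theory of [20]. Hence
\begin{equation}
G=\chi\,j+G',\qquad j=\frac i{\sqrt{12}}\sum_{l=1}^{12}\partial Y_l ,
\end{equation}
is a supercurrent for the whole matter system. It has $c=\frac{25}2$, so
$Q^2=\frac13$. The lattice is self-dual, so using it in both sectors gives a
modular invariant type II background through the map of [13].

Here $\cE=so(32)$ and $m=24$, and (\ref{half}) gives $n=12$. Explicitly, if
$Y_0$ bosonizes $\psi$ and $\chi$ with the appropriate orientation, the
supercharges are
\begin{equation}
\oint e^{-\varphi/2}\,e^{iY_0/2}\,e^{iY_l},\qquad l=1,\dots,12 .
\end{equation}
As a check, $e^{iY_l}$ has $j$-charge $1/\sqrt{12}=Q/2$. Its $su(12)$ weight is
$\frac{11}{24}=\frac{c'}{24}$, so it is annihilated by $G'_0$. These
supercharges anticommute with one another, as is natural in a background with no
flat direction. The solution has more supercharges than any wormhole of [1], and
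by (\ref{list}) no static linear dilaton background has as many.

\medskip
The classification fixes the chiral structure of $M$. It does not enumerate the
theories $M'$, and I have not determined which values of $n$ between 1 and 12
occur in class E). Backgrounds with a cigar factor, such as the
$\Delta^{(4)}_k$ of [1], are covered only through their asymptotic region.
Nothing has been claimed about string loops. It would be interesting to know
which Liouville interactions preserve the supercharges in each class, and
whether the Suzuki solution is the throat of a Euclidean brane configuration.

\vskip 8mm
\noindent{\bf References}
{\small
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\setlength{\itemsep}{0pt}
\item C.~Kounnas, {\it Construction of superstrings in wormhole-like
backgrounds}, hep-th/9402080; see also I.~Antoniadis, S.~Ferrara and
C.~Kounnas, Nucl. Phys. B421 (1994) 343.
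\item C.~Callan, J.~Harvey and A.~Strominger, Nucl. Phys. B359 (1991) 611.
\item D.~Kutasov and N.~Seiberg, Phys. Lett. B251 (1990) 67.
\item A.~Giveon, D.~Kutasov and O.~Pelc, JHEP 10 (1999) 035, hep-th/9907178.
\item T.~Eguchi and Y.~Sugawara, Phys. Lett. B519 (2001) 149, hep-th/0108091.
\item K.~Sugiyama and S.~Yamaguchi, hep-th/0204213.
\item T.~Eguchi, Y.~Sugawara and S.~Yamaguchi, Nucl. Phys. B657 (2003) 3,
hep-th/0301164.
\item T.~Kawano and S.~Yamaguchi, hep-th/0306038.
\item T.~Banks, L.~Dixon, D.~Friedan and E.~Martinec, Nucl. Phys. B299 (1988)
613; T.~Banks and L.~Dixon, Nucl. Phys. B307 (1988) 93.
\item I.~Melnikov, R.~Minasian and S.~Sethi, arXiv:1707.04613.
\item A.~Giveon and A.~Pakman, JHEP 03 (2003) 056, hep-th/0302217.
\item R.~Sriharsha, hep-th/0611168.
\item W.~Lerche, A.~N.~Schellekens and N.~P.~Warner, Phys. Rep. 177 (1989) 1.
\item L.~Dixon, V.~Kaplunovsky and C.~Vafa, Nucl. Phys. B294 (1987) 43;
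P.~Goddard and A.~Schwimmer, Phys. Lett. B214 (1988) 209; Y.~Kazama and
H.~Suzuki, Nucl. Phys. B321 (1989) 232.
\item A.~Cappelli, C.~Itzykson and J.-B.~Zuber, Commun. Math. Phys. 113 (1987) 1.
\item W.~Boucher, D.~Friedan and A.~Kent, Phys. Lett. B172 (1986) 316.
\item B.~Noyvert, JHEP 03 (2002) 030, hep-th/0201198.
\item D.~Friedan, Z.~Qiu and S.~Shenker, Phys. Lett. B151 (1985) 37.
\item R.~Argurio, A.~Giveon and A.~Shomer, hep-th/0002104.
\item T.~Johnson-Freyd, {\it Supersymmetry and the Suzuki chain},
arXiv:1908.11012.
\end{enumerate}}

\end{document}
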